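\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\smi}{s_{\mathsf{mi}}}
\newcommand{\pay}{\mathsf{pay}}

\title{Collusion versus Off-Chain Influence in\\ Transaction Fee Mechanisms: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) sells space in a block through a miner who need not follow the rules. \citet{GTW24} ask that a TFM be simple for users, simple for the miner, strongly collusion proof, and off-chain influence proof. They prove that only trivial TFMs have all four properties, even when supply is unlimited.

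We give a shorter, elementary proof. Collusion proofness makes the miner indifferent to what a given user bids. She can therefore charge him an entry fee at no risk: if he declines, she puts a zero bid of her own in his place. Since the number of bids never changes, we do not need to compare games with different numbers of users. Nor do we need Myerson's payment identity.

The argument also proves more. The impossibility holds for each fixed number of users, and it holds without simplicity for the miner.
\end{abstract}

\section{Introduction}

A blockchain uses a transaction fee mechanism (TFM) to choose the transactions in each block and to price them. The best-known example is Ethereum's EIP-1559. When block space is plentiful, it posts a price and burns every payment. Users have nothing to strategize about, and the miner gains nothing by dropping or inventing bids.

The miner can, however, demand a side payment and censor anyone who refuses. \citet{GTW24} identified this attack and showed that it is no accident of EIP-1559: every nontrivial TFM with the same on-chain guarantees gives the miner a profitable off-chain deviation. This paper gives a short proof of their theorem.

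\paragraph{The Impossibility Theorem.}
The theorem concerns four desiderata for an equilibrium of a TFM.
\begin{itemize}
\item \textbf{On-Chain User Simplicity.} Bidding one's value is a dominant strategy and never causes a loss.
\item \textbf{On-Chain Miner Simplicity.} Following the protocol is a best response for the miner.
\item \textbf{Strong Collusion Proofness.} The miner and one user cannot raise the sum of their utilities.
\item \textbf{Off-Chain Influence Proofness.} No mechanism that the miner could run off-chain earns her more.
\end{itemize}
It states that if all four hold for every number of users, then no user is included unless his value reaches the supremum of the value distribution.

\paragraph{The Original Proof, and the Cost of Censoring.}
The proof of \citet[Section 6]{GTW24} has four steps. First, two applications of the payment identity of \citet{Myerson81} show that the miner's expected revenue does not depend on a given user's bid. Second, two further deviations, one by a coalition and one by the miner, show that her revenue with $n$ users equals her revenue with $n-1$ users. Third, an entry fee backed by censorship shows that users have zero expected utility. Fourth, a separate lemma passes from zero utility to zero allocation.

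The second step is there because censoring a user leaves a game with one user fewer, and the attack needs to know what the miner earns in that game. This is the only reason the proof involves miner simplicity, or a whole sequence of equilibria.

\paragraph{Replacing a Bid Instead of Removing It.}
We change the attack. When the user declines to pay, the miner replaces his bid with a fabricated bid of zero. The user is shut out just as before, but the protocol still sees $n$ bids. Individual rationality says that the zero bid costs the miner nothing, and the first step says that it earns her as much as any other bid. So the second step disappears. The first step can be done by adding two inequalities and telescoping, and a direct choice of the fee reduces the fourth to one line.

\paragraph{Results and Paper Structure.}
Sections~\ref{sec:model} and~\ref{sec:defs} recall the model and the desiderata. Section~\ref{sec:proof} contains the whole proof, which uses no outside result. It shows that user simplicity, strong collusion proofness, and off-chain influence proofness are already incompatible for any one number of users (Theorem~\ref{thm:main}). The original statements follow at once (Corollary~\ref{cor:original}). Appendix~\ref{sec:example}, which the proof does not use, shows that none of these three hypotheses can be dropped.

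\subsection{Related work}

\paragraph{Transaction Fee Mechanism Design.}
\citet{Roughgarden21} proposed incentive compatibility for users, for the miner, and for coalitions as the goals of TFM design. \citet{CS23}, \citet{CRS24}, and \citet{GY24} prove impossibility results for these goals when blocks are finite. Off-chain influence proofness is due to \citet{GTW24}. Their follow-up \citep{GTW26} characterizes it by an identity relating burns to allocations, and refers to the earlier paper for the theorem considered here. We know of no other proof of that theorem.

\paragraph{Sources of the Argument.}
Lemma~\ref{lem:constant} is known. \citet[Section 4]{CS23} prove its ex-post form, and the idea of summing a local revenue bound over a fine subdivision comes from them. Bayesian forms appear in \citet[Appendix C.1]{SCW23} and in \citet[Lemma 6.1]{GTW24}. The entry fee for a single user is from \citet[Lemma 6.3]{GTW24}. They also use a fabricated zero bid, as an on-chain deviation in the game with $n-1$ users. Our contribution is to move that bid inside the off-chain attack, which yields both the shorter proof and the weaker hypotheses.

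\section{Model of Transaction Fee Mechanisms}
\label{sec:model}

We use the model of \citet[Definition 3.1]{GTW24}. There are a miner and $n\ge1$ users. The users' values $v_1,\dots,v_n$ are drawn independently from a distribution $\T$ on $\R_{\ge0}$, which may be irregular and may have atoms. Its supremum is
\[
v_{\sup}=\inf\{s : \Pr_{v\sim\T}[v\le s]=1\}\in[0,\infty].
\]
As usual, all expected payments and revenues are assumed to exist and be finite.

\begin{definition}[Transaction Fee Mechanisms]
A TFM consists of a block-building process and the two games it induces.
\begin{enumerate}
\item The \emph{block-building process} $\B$ receives an advice from the miner and any number of bids. It determines, possibly at random, which bids are included, a payment for each bid, and a reward for the miner. We assume nothing about the block's capacity or about how much money is burned or created.

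\item In the \emph{on-chain game}, each user submits zero or more bids. User $j$ has identifier $j$. He may also use fresh identifiers, but not those of other users. The miner sees the bids (the \emph{plaintext} model) or only their identifiers (the \emph{miner-gatekeeper} model). Her strategy then selects an advice, a subset of the bids to forward to $\B$, and a set of fabricated bids to add. A user's utility is his value if one of his bids is included, minus the payments of his bids. The miner's revenue is her reward minus the payments of her fabricated bids.

\item In the \emph{off-chain game}, the miner first commits to an \emph{off-chain mechanism}. This maps the users' messages to on-chain strategies for her and for them, and to off-chain payments from them to her. These payments count toward utilities and revenue. Every user must be able to \emph{abstain}, which means playing an on-chain strategy of his choice and paying nothing off-chain. The mechanism's decisions cannot depend on abstaining messages.
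\end{enumerate}
\end{definition}

The process $\B$ is \emph{anonymous}: it treats a bid in the same way no matter who supplied it. The original theorem makes the same assumption, as its authors point out in \citet[Section 2]{GTW26}.

\section{Simplicity Definitions}
\label{sec:defs}

The desiderata are properties of an on-chain strategy profile $\sigma=(\smi,s_1,\dots,s_n)$, where $\smi$ is the miner's strategy and $s_j$ maps user $j$'s value to his bids. A profile in either game is a \emph{user BNE} if the users' strategies form a Bayes-Nash equilibrium given the miner's. As in the original proof, conditions on a user's value range over all of $\R_{\ge0}$.

\begin{definition}[On-Chain Simplicity]
A user BNE $\sigma$ is \emph{on-chain user simple} if every user bids his value\footnote{For other bid spaces, read ``the bid $v$'' throughout as the dominant bid of a user with value $v$.} and the following holds when the miner plays $\smi$. Whatever the other bids are, bidding his value gives a user nonnegative utility, and no other submission of zero or more bids gives him more.

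It is \emph{on-chain miner simple} if $\smi$ uses a constant advice, neither censors nor fabricates, and is a best response to the users' strategies. It is \emph{on-chain simple} if it has both properties.
\end{definition}

\begin{definition}[Off-Chain Influence Proofness]
A user BNE $\sigma$ is \emph{off-chain influence proof} if no user BNE of any off-chain mechanism gives the miner more expected revenue than $\sigma$ does.
\end{definition}

\begin{definition}[Strong Collusion Proofness]
A user BNE $\sigma$ is \emph{strongly collusion proof} if, for every user $i$ and value $v_i$, no change to his bid and the miner's strategy increases the sum of his utility and her revenue, in expectation over the other users' values.
\end{definition}

\section{Impossibility Results}
\label{sec:proof}

We first show that the miner does not care what a given user bids. We then show that she can charge him to take part.

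Fix an on-chain user simple profile $\sigma$ and a user $i$. Suppose that $i$ bids $b$ while everyone else follows $\sigma$. Let $x(b)$ be his probability of inclusion, $p(b)$ his payment, and $r(b)$ the miner's revenue, all averaged over the other users' values and the randomness of $\B$. Write $u(v)=v\,x(v)-p(v)$. User simplicity gives, for all $v,w\ge0$,
\begin{equation}\label{eq:user}
u(v)\ge v\,x(w)-p(w)
\qquad\text{and}\qquad
u(v)\ge0.
\end{equation}

\subsection{Strong Collusion Proofness Implies Indifference to a User's Bid}

\begin{lemma}\label{lem:constant}
If $\sigma$ is strongly collusion proof, then $r$ is constant.
\end{lemma}

\begin{proof}
Let $v,w\ge0$. A user with value $v$ does not gain by bidding $w$, and the coalition of the miner and a user with value $w$ does not gain if he bids $v$:
\begin{align*}
v\,x(v)-p(v) &\ge v\,x(w)-p(w),\\
w\,x(w)-p(w)+r(w) &\ge w\,x(v)-p(v)+r(v).
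\end{align*}
Adding these cancels the payments and leaves $r(v)-r(w)\le(v-w)\big(x(v)-x(w)\big)$. Now go from $w$ to $v$ in $k$ equal steps, and apply this bound to each step. Both sides telescope, giving
\[
r(v)-r(w)\le\frac{v-w}{k}\,\big(x(v)-x(w)\big).
\]
Letting $k\to\infty$ shows $r(v)\le r(w)$. Since $v$ and $w$ were arbitrary, $r$ is constant.
\end{proof}

\subsection{Indifference Implies a Risk-Free Entry Fee}

\begin{lemma}\label{lem:fee}
Suppose $r$ is a constant $R$, and let $\gamma>0$. Then some off-chain mechanism has a user BNE in which the miner's expected revenue is at least $R+\gamma\cdot\Pr[u(v_i)\ge\gamma]$.
\end{lemma}

\begin{proof}
The mechanism lets each user either abstain or pay $\gamma$, and in both cases lets him choose his own on-chain strategy. On-chain, the miner acts as follows.
\begin{quote}
She discards all bids whose identifiers are not among $1,\dots,n$. Unless user $i$ has paid, she also discards any bid with identifier $i$ and puts a fabricated bid of $0$ in its place. She then applies $\smi$ to the resulting bids.
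\end{quote}
These edits use only identifiers and the fact of $i$'s payment. They are therefore available in both the plaintext and miner-gatekeeper models, and they do not depend on abstaining messages.

Let every user $j\ne i$ abstain and bid his value. Let user $i$ pay and bid his value if $u(v_i)\ge\gamma$, and otherwise abstain and submit nothing. This is a user BNE. A user $j\ne i$ faces $\smi$ together with other bids that he cannot affect, so bidding his value is optimal by user simplicity, and paying buys him nothing. User $i$ gets $0$ if he does not pay, since none of his bids reaches $\B$. If he pays, he gets at best $u(v_i)-\gamma$, by bidding his value.

Now condition on $v_i$. If user $i$ pays, the miner expects $r(v_i)+\gamma=R+\gamma$. If he does not, then by anonymity $\B$ behaves as if he had bid $0$, except that the payment for this bid falls on the miner. She then expects
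\[
r(0)-p(0)=R+u(0)\ge R.
\]
Averaging over $v_i$ gives the claim.
\end{proof}

\subsection{An Entry Fee Implies No Non-Trivial Mechanism}

\begin{theorem}\label{thm:main}
Fix any block-building process, any distribution $\T$, and any $n\ge1$. Let $\sigma$ be an on-chain user simple, strongly collusion proof, and off-chain influence proof user BNE for $n$ users. Then every user is included with probability zero whenever his value is below $v_{\sup}$.
\end{theorem}

\begin{proof}
Suppose that, for some user $i$, we have $x(t)>0$ at a value $t<v_{\sup}$. Choose $t'$ with $t<t'<v_{\sup}$, and set $\gamma=(t'-t)\,x(t)>0$. By \eqref{eq:user}, every $v\ge t'$ satisfies
\[
u(v)\ge v\,x(t)-p(t)=(v-t)\,x(t)+u(t)\ge\gamma.
\]
By Lemma~\ref{lem:constant}, $r$ is a constant $R$, so the miner expects $R$ under $\sigma$. By Lemma~\ref{lem:fee}, she can earn at least $R+\gamma\cdot\Pr[v_i\ge t']$ off-chain. This exceeds $R$ because $t'<v_{\sup}$, contradicting off-chain influence proofness.
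\end{proof}

\begin{corollary}[{\citealp[Theorems 6.5 and 6.6]{GTW24}}]\label{cor:original}
Call a user BNE \emph{ideal} if it is on-chain simple, off-chain influence proof, and strongly collusion proof.
\begin{enumerate}
\item Given any $\T$ and a sequence of ideal profiles, one for each number of users, every user in every profile is included with probability zero whenever his value is below $v_{\sup}$.
\item No block-building process has, for every $\T$, an ideal profile that includes some user with positive probability.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main} to each profile. For the second, take $\T$ uniform on $[0,1]$, so that all values are below $v_{\sup}$ almost surely.
\end{proof}

\section{Conclusion}

The conflict between strong collusion proofness and off-chain influence proofness comes down to one observation. A miner who is indifferent to a user's bid can supply that bid herself, so she loses nothing by turning him away and can charge him to enter. It follows that a designer cannot escape the impossibility by giving up miner simplicity, or by tailoring the protocol to a known number of users. \citet[Remark 6.7]{GTW24} ask about giving up user simplicity instead. Appendix~\ref{sec:example} shows that this does provide an escape for one fixed number of users. We do not settle the question when the other properties are required for every number of users.

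\appendix

\section{Separating the Hypotheses through Examples}
\label{sec:example}

\citet[Section 5]{GTW24} show that two hypotheses of Theorem~\ref{thm:main} are needed. Truthful bidding in EIP-1559 with unlimited supply has every property except off-chain influence proofness. For regular $\T$, truthful bidding in the cryptographic second-price auction with the monopoly reserve has every property except strong collusion proofness. The following example shows that user simplicity is needed too. Its payments follow the expected-externality idea of \citet{AGV79}.

Let $n=2$, let $\T$ be uniform on $[0,1]$, and work in the miner-gatekeeper model with no advice. If $\B$ does not receive exactly two bids, it includes nothing and moves no money. Given two bids $b_1,b_2$, let $y_j=1$ if $b_j\ge\frac12$ and $y_j=0$ otherwise. Bid $j$ is included exactly when $y_j=1$, and the payments are
\[
P_1=\tfrac14+\tfrac12(y_1-y_2),
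\qquad
P_2=\tfrac14+\tfrac12(y_2-y_1).
\]
The miner's reward is $P_1+P_2=\frac12$. In the profile $\sigma$, both users bid their values and the miner forwards all bids and fabricates none. Every value in $[\frac12,1)$ is included, so the conclusion of Theorem~\ref{thm:main} fails. The profile is not on-chain user simple, since two excluded users each pay $\frac14$.

\begin{proposition}
The profile $\sigma$ is a user BNE that is on-chain miner simple, strongly collusion proof, and off-chain influence proof.
\end{proposition}

\begin{proof}
A user with value $v$ who submits one bid, with indicator $y$, expects $y\,(v-\frac12)$. Any other number of bids gives him $0$. So $\sigma$ is a user BNE.

Since $\B$ neither burns nor creates money, the miner's revenue always equals the users' total payment. If she pairs a truthful user's bid with a single other bid, chosen without seeing his and having indicator $y$, then he pays $(1-y)/2$ in expectation. Thus forwarding just one user's bid earns her at most $\frac12$. Forwarding neither earns $0$, and so does adding fabricated bids to both. This proves miner simplicity.

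Next, consider the miner and user $1$, with value $v$; the other coalition is symmetric. Their joint utility is $v$ times his probability of inclusion, plus user $2$'s expected payment. If user $2$'s bid is not one of exactly two bids given to $\B$, this is at most $v$. Otherwise it is at most $vy+(1-y)/2$, where $y$ is the indicator of the other bid. Both bounds are at most $\max\{v,\frac12\}$, which is what the coalition gets under $\sigma$. This proves strong collusion proofness.

Finally, we use the following case of the revenue bound of \citet{Myerson81}. Suppose a user's value $v$ is uniform on $[0,1]$ and independent of the other values. In any Bayes-Nash equilibrium that gives each of his types nonnegative expected utility, his expected payment is at most $\mathbb{E}[\max\{2v-1,0\}]=\frac14$. This applies to every off-chain mechanism, since a user can secure $0$ by abstaining and not bidding. So the miner can earn at most $\frac12$, which proves off-chain influence proofness.
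\end{proof}

\end{document}
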